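\documentclass[prd,reprint,aps,tightenlines,amsmath,amssymb]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Neutrino Beam Constraints on Radiatively Decaying Sterile Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that existing NOMAD data constrain a short-lived, radiatively decaying sterile neutrino $N$ much more strongly than radiative muon capture or radiative kaon decay. Sterile neutrinos from kaon decays in the CERN SPS beam are boosted enough to cross the shielding. We bound their flux from below by the measured $\nu_\mu$ flux, using an inequality that holds for every parent trajectory and requires no simulation of the beam line. For masses from $40$ to $80~{\rm MeV}$ and a lifetime of $10^{-9}~{\rm s}$, we find $|U_{\mu N}|^2{\cal B}(N\to\gamma\nu)<1.1\times10^{-10}$ at 90\% C.L. if the decay is isotropic. Anisotropy weakens this by less than a factor of four. The limit is about five orders of magnitude below the best previous one, from ISTRA+, and six below that from muon capture. It stays under $10^{-5}$ for lifetimes down to $7\times10^{-11}~{\rm s}\times(m_N/60~{\rm MeV})$; at shorter lifetimes we claim no improvement. The same limit applies to the decay $N\to N'\gamma$ with $m_{N'}\le0.95\,m_N$, which was proposed as a way around the muon capture bound.
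\end{abstract}

\maketitle

\section{Introduction}

A high energy neutrino beam is also a beam of any sterile neutrino that mixes with $\nu_\mu$ and is light enough to appear in meson decays. Since decays inside a detector can be far more probable than weak interactions, such a beam is sensitive to very small mixing angles. The method is normally applied to long-lived particles, because the detector sits behind hundreds of meters of shielding. In this note we apply it to a sterile neutrino $N$ with $c\tau$ of a few to a few tens of centimeters. At an energy of $200~{\rm GeV}$, a mass $m_N=60~{\rm MeV}$ and a lifetime $\tau=10^{-9}~{\rm s}$ give a decay length of one kilometer.

Interest in these parameters began with Gninenko's interpretation~\cite{Gninenko:2010pr} of the LSND and MiniBooNE excesses. It calls for $m_N=40$--$80~{\rm MeV}$, a mixing $|U_{\mu N}|^2=10^{-3}$--$10^{-2}$, and a dominant decay $N\to\gamma\nu$ with $\tau=10^{-11}$--$10^{-9}~{\rm s}$. McKeen and Pospelov~\cite{McKeen:2010rx} observed that such a particle would contribute to radiative muon capture (RMC) on hydrogen. For $\tau<10^{-9}~{\rm s}$ they obtained
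\begin{align}
|U_{\mu N}|^2\,{\cal B}(N\to\gamma\nu)\lesssim(2\text{--}8)\times10^{-4}~,
\label{eq:rmc}
\end{align}
depending on the photon anisotropy. They also pointed out that a decay to a second massive state, $N\to N'\gamma$, escapes this bound by moving the photon below the experimental threshold. Radiative kaon decays were considered next~\cite{Dib:2011jh}, and the dedicated ISTRA+ search for $K^-\to\mu^-N$, $N\to\gamma\nu$ reached mixings of order $10^{-5}$ over this range of masses and lifetimes~\cite{Duk:2011yv}. To our knowledge that is still the best limit. A variant with a lifetime of several nanoseconds, outside the ISTRA+ range, was proposed in Ref.~\cite{Masip:2012ke}.

Two earlier uses of NOMAD data are closest to ours. Gninenko~\cite{Gninenko:2012rw} studied the same masses and lifetimes, with $N$ produced by neutrino scattering in the shielding, and reached couplings of order $10^{-3}$. Fischer, Hern\'andez-Cabezudo and Schwetz~\cite{Fischer:2019fbw} considered production in kaon decays, inferred the flux of $N$ from that of $\nu_\mu$, and applied the NOMAD single photon search. We owe this strategy to them. Their analysis is confined to $m_N\ge150~{\rm MeV}$. Decay-in-flight limits on a longer-lived $N$ with a transition moment have also been obtained in lower energy beams~\cite{Arguelles:2021dqn}.

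We find that kaon decays in the NOMAD beam improve on ISTRA+ by about five orders of magnitude at $\tau=10^{-9}~{\rm s}$. The calculation is analytic. Apart from published event counts and dimensions, it needs two experimental inputs: the share of the high energy flux that comes from kaons, and the efficiency for detecting a photon. We take low values for both, and cross-check the result with a second NOMAD search.

In Sec.~\ref{sec:flux}, we derive the inequality relating the $N$ and $\nu_\mu$ fluxes. Section~\ref{sec:nomad} turns it into a limit on the mixing, and Sec.~\ref{sec:massive} extends the limit to $N\to N'\gamma$. We estimate the reach of the LHC at shorter lifetimes in Sec.~\ref{sec:lhc} and conclude in Sec.~\ref{sec:conclusions}.

\section{Sterile Neutrino Flux from Kaon Decay}
\label{sec:flux}

As in Ref.~\cite{McKeen:2010rx}, we assume that $N$ couples to the muon through the $V-A$ current with strength $U_{\mu N}$, and we treat its lifetime and radiative branching ratio as free parameters. Define
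\begin{align}
r=\frac{m_\mu^2}{m_K^2}=0.0458~,\quad\delta=\frac{m_N^2}{m_K^2}~,\quad A=1-r+\delta~.
\end{align}
For $m_N\le80~{\rm MeV}$ we have $\delta\le0.0263$. The kaons of interest have energies $E_K>100~{\rm GeV}$, so we drop relative corrections of order $m_K^2/E_K^2$ and use small angles throughout.

Let $P$, $p$ and $k$ be the momenta of the kaon, muon and sterile neutrino in $K^+\to\mu^+N$, and let $x=E_N/E_K$. The amplitude is proportional to $U_{\mu N}P_\alpha\bar u_N\gamma^\alpha(1-\gamma_5)v_\mu$. Summing its square over the muon spin gives $(k-m_Ns)\cdot q$, where $s$ is the spin vector of $N$ and
\begin{align}
q=2(P\cdot p)P-m_K^2\,p~.
\end{align}
We write this as $m_K^4W_\pm$ for helicity $\pm$ in the laboratory. The sum over helicities is the familiar factor~\cite{Shrock:1980vy}
\begin{align}
W=W_++W_-=\frac{2k\cdot q}{m_K^4}=r+\delta-(r-\delta)^2~.
\end{align}
For positive helicity, $k-m_Ns=m_N^2\,n/(n\cdot k)$ with $n=(1,-\hat{\bf k})$. Using $n\cdot k=x\,n\cdot P$ and $2P\cdot p=m_K^2(1+r-\delta)$, we obtain
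\begin{align}
W_+=\delta\left(1+\frac{r-\delta}{x}\right)~.
\label{eq:wplus}
\end{align}
Two-body phase space is uniform in $x$ and in azimuth, with a density that does not depend on the masses. For a massless neutrino $W=r(1-r)$. The numbers of heavy and light neutrinos emitted per unit energy fraction are therefore in the ratio $|U_{\mu N}|^2R$, with
\begin{align}
R=\frac{W}{r(1-r)}=1+\frac{\delta(1+2r-\delta)}{r(1-r)}~.
\label{eq:R}
\end{align}
This gives $R=1.163$, $1.364$ and $1.640$ at $m_N=40$, $60$ and $80~{\rm MeV}$.

The flux at a detector depends instead on the number emitted per unit solid angle. Consider a line of sight at an angle $\theta$ to the kaon momentum, and set $u=(E_K\theta/m_K)^2$. The muon is on shell when
\begin{align}
1+u=\frac{A}{x}-\frac{\delta}{x^2}~.
\label{eq:onshell}
\end{align}
A massless neutrino along the same line has energy fraction $x_\nu=(1-r)/(1+u)$. The ratio $\kappa=x/x_\nu=E_N/E_\nu$ then satisfies
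\begin{align}
g(\kappa)\equiv(1-r)\kappa(\kappa-1)+\delta\left(\frac{1}{x_\nu}-\kappa\right)=0~.
\end{align}
We keep only the larger root,
\begin{align}
\kappa=\frac{A+\sqrt{A^2-4(1-r)\delta/x_\nu}}{2(1-r)}~,
\label{eq:kappa}
\end{align}
since the other can only add to the signal. It is less than one, because $g(1)>0$ and the minimum of $g$ lies below $\kappa=1$. For $\kappa<1$, $g$ increases with $\delta$ and decreases with $x_\nu$. Hence $\kappa$ decreases with $\delta$ and increases with $x_\nu$.

In a beam made by $450~{\rm GeV}$ protons, $x_\nu\ge E_\nu/450~{\rm GeV}$. For $E_\nu\ge100~{\rm GeV}$ and $m_N\le80~{\rm MeV}$ the root is thus real, and
\begin{align}
0.888\le\kappa<1~.
\label{eq:kapparange}
\end{align}
It follows that $x>0.19$. Equation~(\ref{eq:wplus}) then gives $\delta\le W_+\le1.25\,\delta$. Since $W\ge r(1-r)+\delta>2.5\,\delta$, we also have
\begin{align}
W_->W_+\ge\delta~.
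\label{eq:wbounds}
\end{align}

It remains to compare the intervals of $x$ and $x_\nu$ that correspond to the same solid angle. With $w=\delta/x$, Eq.~(\ref{eq:onshell}) gives $(1-r)\kappa=A-w$ and $|du/dx|=(A-2w)/x^2$, where $A>2w$ on the branch we keep. For the massless neutrino, $|du/dx_\nu|=(1-r)/x_\nu^2$. Therefore
\begin{align}
\frac{dx}{dx_\nu}=\frac{(A-w)^2}{(1-r)(A-2w)}\ge\frac{A}{1-r}\ge1~,
\end{align}
where we used $(A-w)^2\ge A(A-2w)$. Along every line of sight on which a kaon emits a $\nu_\mu$ with $E_\nu\ge100~{\rm GeV}$, it also emits $N$ with energy $\kappa E_\nu$, and at least $|U_{\mu N}|^2R$ times as often. Summing over kaons, the fluences at any point of the detector obey
\begin{align}
d\Phi_N\ge|U_{\mu N}|^2R\;d\Phi_\nu^{K}~,\qquad E_N=\kappa E_\nu~,
\label{eq:flux}
\end{align}
before $N$ is allowed to decay. Here $\Phi_\nu^K$ is the fluence of neutrinos from $K^+\to\mu^+\nu_\mu$. Nothing has been assumed about the kaon spectrum, the focusing, or the distribution of decay points.

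\section{Single Photon Events at NOMAD}
\label{sec:nomad}

NOMAD stood $835~{\rm m}$ from the SPS neutrino target. Its drift chamber target was about $4~{\rm m}$ long and one radiation length thick. The decay $N\to\gamma\nu$ in this volume, followed by conversion of the photon, yields an isolated $e^+e^-$ pair along the beam.

The collaboration searched for such pairs in Ref.~\cite{Astier:2001ck}, using $4.1\times10^{19}$ protons on target and a fiducial volume $V=2.4\times2.4\times3.5~{\rm m}^3$. Pairs were required to have an energy above $4~{\rm GeV}$, an invariant mass below $95~{\rm MeV}$, and $1-\cos\Theta<2\times10^{-5}$, {\em i.e.} an angle to the beam $\Theta<6.3~{\rm mrad}$. One event was seen, with $2.4$ expected from background. The quoted 90\% C.L. limit is $2.1$ signal events and the quoted sensitivity is $4.0$. We use
\begin{align}
N_{\rm sig}<4.0~,
\label{eq:nup}
\end{align}
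which also exceeds the Poisson limit of $3.9$ for one event with no background subtraction.

We count only photons between $4$ and $50~{\rm GeV}$, a window of width $\Delta=46~{\rm GeV}$, since this is the range in which Ref.~\cite{Astier:2001ck} evaluated its efficiency. The fiducial length is about $0.87$ radiation lengths, or $t\simeq0.68$ conversion lengths. A photon produced uniformly along it converts there with probability
\begin{align}
P_{\rm conv}=1-\frac{1-e^{-t}}{t}\simeq0.27~.
\end{align}
The published pair efficiency is 26\%, for a signal with a mean pair energy near $15~{\rm GeV}$. The simulation was checked against photon conversions in data, and the correction factor was found to be close to one at low energy and as small as $0.4$ at high energy. The efficiency is not tabulated as a function of energy. We therefore multiply 26\% by $0.4$ and assume a pair efficiency of at least 10\% across the window, so that the total efficiency per photon is
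\begin{align}
\epsilon=0.027~.
\label{eq:eff}
\end{align}
For comparison, Ref.~\cite{Gninenko:2012rw} used a pair efficiency of 25\%.

The angular cut is included in the published efficiency and is mild for our signal. The photon makes an angle of at most $m_N/\sqrt{E_NE_\gamma}$ with $N$, which is below $4.3~{\rm mrad}$ at the bottom of the window and $1.7~{\rm mrad}$ at its center. The sterile neutrinos originate between the target and the beam dump, the two sources considered in Ref.~\cite{Astier:2001ck}, and so arrive with a similar spread of directions.

We take the neutrino fluence from data. Reference~\cite{Wu:2007ab} tabulates the efficiency-corrected numbers $n_i$ of $\nu_\mu$ charged current events in bins of mean energy $\bar E_i$. These refer to a fiducial mass of $2.7$ tons, or ${\cal N}=1.626\times10^{30}$ nucleons, and to the full exposure of $5.1\times10^{19}$ protons on target~\cite{Kullenberg:2011rd,Gninenko:2012rw}. With $\sigma_{\rm CC}=\sigma_0E_\nu$ and $\sigma_0=0.677\times10^{-38}~{\rm cm^2/GeV}$, the fluence for the pair search is
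\begin{align}
\Phi_i=\frac{4.1}{5.1}\,\frac{n_i}{{\cal N}\sigma_0\bar E_i}~.
\label{eq:fluence}
\end{align}
The five bins above $100~{\rm GeV}$ are listed in Table~\ref{tab:bins}. Correcting for the proton excess of the target, or for the more central area used in the pair search, would raise $\Phi_i$ slightly.

\begin{table}
\caption{Inputs to the limit. The first three columns are from Table 3 of Ref.~\cite{Wu:2007ab}. The others follow from Eqs.~(\ref{eq:fluence}), (\ref{eq:kappa}), (\ref{eq:estar}) and (\ref{eq:G}). Energies are in GeV, $\Phi_i$ is in $10^{14}~{\rm m^{-2}}$, and $c_i$ is in $10^8~{\rm GeV^{-1}}$.}
\label{tab:bins}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$E_i^-$--$E_i^+$ & $\bar E_i$ & $n_i$ & $\Phi_i$ & $\kappa_i$ & $E_i^*$ & $c_i$\\
\hline
100--115 & 107.0 & 46822 & 3.20 & 0.888 & 94 & 4.16\\
115--130 & 122.0 & 32923 & 1.97 & 0.909 & 110 & 1.97\\
130--145 & 136.9 & 24337 & 1.30 & 0.924 & 126 & 1.03\\
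145--200 & 165.9 & 43806 & 1.93 & 0.936 & 151 & 1.04\\
200--300 & 228.3 & 17184 & 0.55 & 0.963 & 212 & 0.157
\end{tabular}
\end{ruledtabular}
\end{table}

Kaon decays dominate the NOMAD $\nu_\mu$ flux above about $60~{\rm GeV}$~\cite{Astier:2003rj}. A $100~{\rm GeV}$ neutrino requires a pion of at least $234~{\rm GeV}$ but a kaon of only $105~{\rm GeV}$, and pions cannot contribute at all above $192~{\rm GeV}$. Three-body kaon decays are rarer than $K_{\mu2}$ and give softer neutrinos. We attribute only a fraction $f_K=1/2$ of the fluence above $100~{\rm GeV}$ to $K_{\mu2}$ decays.

The number of decays per unit volume is $\int d\Phi_N\,e^{-L/\ell}/\ell$, where $\ell=c\tau E_N/m_N$ and $L$ is the distance from the production point. We replace $L$ by its largest possible value, $D=840~{\rm m}$, and define
\begin{align}
b=\frac{Dm_N}{c\tau}=168.1~{\rm GeV}\left(\frac{m_N}{60~{\rm MeV}}\right)\left(\frac{10^{-9}~{\rm s}}{\tau}\right)~,
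\end{align}
so that $D/\ell=b/E_N$. In the bin with edges $E_i^\pm$ we have $\kappa_iE_\nu\le E_N\le E_\nu$, where $\kappa_i$ is Eq.~(\ref{eq:kappa}) evaluated at $m_N=80~{\rm MeV}$ and $x_\nu=E_i^-/450~{\rm GeV}$. Thus
\begin{align}
\frac{e^{-L/\ell}}{\ell}\ge\frac{b}{DE_\nu}\,e^{-b/\kappa_iE_\nu}~.
\label{eq:decay}
\end{align}
For an isotropic decay the photon energy is uniform between $0$ and $E_N$, and the fraction in the window is
\begin{align}
F=\frac{\Delta}{E_N}\ge\frac{\Delta}{E_\nu}~.
\label{eq:F}
\end{align}

We must now average $E_\nu^{-2}e^{-b/\kappa_iE_\nu}$ over a bin of which only the edges and the mean are known. By Jensen's inequality the average is at least $\exp[-2\langle\ln E_\nu\rangle-(b/\kappa_i)\langle1/E_\nu\rangle]$. Concavity gives $\langle\ln E_\nu\rangle\le\ln\bar E_i$. The convex function $1/E_\nu$ lies below its chord, so $\langle1/E_\nu\rangle\le(E_i^-+E_i^+-\bar E_i)/(E_i^-E_i^+)$. Whatever the spectrum inside the bin,
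\begin{align}
\left\langle\frac{e^{-b/\kappa_iE_\nu}}{E_\nu^2}\right\rangle\ge\frac{e^{-b/E_i^*}}{\bar E_i^2}~,\quad
E_i^*=\frac{\kappa_iE_i^-E_i^+}{E_i^-+E_i^+-\bar E_i}~.
\label{eq:estar}
\end{align}
We have read $\bar E_i$ as a flux-weighted mean. If it is weighted by events, the same steps applied to $E_\nu^{-3}e^{-b/\kappa_iE_\nu}$ lead to the same final result.

Combining Eqs.~(\ref{eq:flux}) and (\ref{eq:decay})--(\ref{eq:estar}), and writing ${\cal B}$ for the radiative branching ratio, we find $N_{\rm sig}\ge|U_{\mu N}|^2{\cal B}\,R\,G(b)$ with
\begin{align}
G(b)=b\sum_{i=1}^5c_i\,e^{-b/E_i^*}~,\quad c_i=\frac{f_K\,\epsilon\,V\Delta\,\Phi_i}{D\,\bar E_i^2}~.
\label{eq:G}
\end{align}
Equation~(\ref{eq:nup}) then gives our main result,
\begin{align}
|U_{\mu N}|^2\,{\cal B}(N\to\gamma\nu)<\frac{4.0}{R\,G(b)}\qquad(90\%~{\rm C.L.})~,
\label{eq:limit}
\end{align}
which scales as $1/(f_K\epsilon)$. For example, $m_N=60~{\rm MeV}$ and $\tau=10^{-9}~{\rm s}$ give
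\begin{align}
G&=168.1\,(0.696+0.427+0.271+0.342+0.071)\times10^8\nonumber\\
&=3.04\times10^{10}~,
\end{align}
and a limit of $9.7\times10^{-11}$. Other values are shown in Table~\ref{tab:limits}. At $\tau=10^{-9}~{\rm s}$ the growth of $R$ with mass nearly cancels the fall of $G$, and
\begin{align}
|U_{\mu N}|^2\,{\cal B}(N\to\gamma\nu)<1.1\times10^{-10}
\label{eq:headline}
\end{align}
throughout $40\le m_N\le80~{\rm MeV}$.

\begin{table}
\caption{Upper limits on $|U_{\mu N}|^2{\cal B}$ from Eq.~(\ref{eq:limit}) for isotropic decay, rounded up. For an arbitrary anisotropy, multiply by the factor in the last row. The ISTRA+ limits for $\tau\le10^{-9}~{\rm s}$ are of order $10^{-5}$~\cite{Duk:2011yv}.}
\label{tab:limits}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\tau$ (s) & $m_N=40~{\rm MeV}$ & $60~{\rm MeV}$ & $80~{\rm MeV}$\\
\hline
$10^{-8}$ & $4.1\times10^{-10}$ & $2.5\times10^{-10}$ & $1.7\times10^{-10}$\\
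$10^{-9}$ & $1.1\times10^{-10}$ & $9.7\times10^{-11}$ & $9.9\times10^{-11}$\\
$3\times10^{-10}$ & $3.0\times10^{-10}$ & $7.4\times10^{-10}$ & $1.8\times10^{-9}$\\
$10^{-10}$ & $1.9\times10^{-8}$ & $2.4\times10^{-7}$ & $2.5\times10^{-6}$\\
$5\times10^{-11}$ & $3.5\times10^{-6}$ & $4.3\times10^{-4}$ & $5.3\times10^{-2}$\\
\hline
$W/2\delta$ & 3.9 & 2.1 & 1.4
\end{tabular}
\end{ruledtabular}
\end{table}

The limit weakens at shorter lifetimes, since $G$ decreases for $b>212~{\rm GeV}$. From $G(2402~{\rm GeV})=4.8\times10^5$ and $R\ge1.16$, it remains below $10^{-5}$ for
\begin{align}
7\times10^{-11}~{\rm s}\left(\frac{m_N}{60~{\rm MeV}}\right)\le\tau\le10^{-9}~{\rm s}~.
\label{eq:range}
\end{align}
The lower edge depends only logarithmically on $f_K$ and $\epsilon$. It is also pessimistic, as we have placed every kaon decay at the target while the mean flight path in this beam is $628~{\rm m}$~\cite{Kullenberg:2011rd}.

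A Dirac $N$ need not decay isotropically. In the notation of Ref.~\cite{McKeen:2010rx}, the photon distribution in its rest frame is $(1+a\cos\theta^*)/2$, where $\theta^*$ is measured from the spin and $|a|\le1$. Transverse polarization affects only the azimuth of the photon. The distribution of $y=E_\gamma/E_N$ is therefore obtained by the replacement
\begin{align}
W\to W+a(W_+-W_-)(2y-1)\ge2W_+\ge2\delta~,
\label{eq:aniso}
\end{align}
where we used Eq.~(\ref{eq:wbounds}). For any $a$, the limit is weakened by at most $W/2\delta$, which falls from $3.9$ to $1.4$ over the mass range. For $a\ge0$ it is not weakened at all, because the weight is linear in $y$ and the center of our window lies at $y<1/2$. In particular, Eq.~(\ref{eq:headline}) holds as it stands for $a=1$, the case least constrained by RMC.

Each of our two experimental inputs can be checked. First, we may discard the four bins to which pions can contribute. The last bin alone gives $|U_{\mu N}|^2{\cal B}<3.4\times10^{-9}$ at $\tau=10^{-9}~{\rm s}$.

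Second, we may use the later NOMAD search for single photons~\cite{Kullenberg:2011rd}. It allows fewer than $18$ forward events above $1.5~{\rm GeV}$ at 90\% C.L., with the full exposure and $V\simeq27~{\rm m}^3$. Its quoted efficiency of 8.0\% includes conversion and refers to photons with the spectrum of coherent $\pi^0$ production. Applying this efficiency to photons between $2$ and $20~{\rm GeV}$ reproduces Eq.~(\ref{eq:limit}) multiplied by
\begin{align}
\frac{18}{4.0}\times\frac{0.027\times46\times20.2\times4.1}{0.080\times18\times27\times5.1}=2.3~.
\label{eq:check}
\end{align}
Two different selections thus lead to similar limits.

Equation~(\ref{eq:limit}) also covers the longer-lived variant of Ref.~\cite{Masip:2012ke}. For $m_N=50~{\rm MeV}$, $\tau=(3$--$7)\times10^{-9}~{\rm s}$ and any $a$, it gives $|U_{\mu N}|^2{\cal B}<7\times10^{-10}$, whereas that model needs a mixing of order $10^{-3}$. Our limits concern charged current mixing only. They do not apply if $N$ is produced solely through a transition moment or a new neutral current~\cite{Gninenko:2012rw,Magill:2018jla}.

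\section{Radiative Decay to a Massive State}
\label{sec:massive}

If the decay is $N\to N'\gamma$, all photon energies are reduced by the factor
\begin{align}
\xi=1-\frac{m_{N'}^2}{m_N^2}~.
\end{align}
The RMC measurement accepts photons above $60~{\rm MeV}$, so a modest reduction removes the signal. For $m_N=60~{\rm MeV}$ it is enough to have $m_{N'}\ge35~{\rm MeV}$~\cite{McKeen:2010rx}. The ISTRA+ limits were likewise derived for a massless daughter. At NOMAD, in contrast, most photons lie above our window, and softening the spectrum moves more of them into it.

At fixed $\tau$, the production and propagation of $N$ are unchanged, and the photon angles only become smaller. For isotropic decay the photon energy is uniform up to $z=\xi E_N$, so the fraction in the window is
\begin{align}
F=\frac{\min(z,50~{\rm GeV})-4~{\rm GeV}}{z}
\end{align}
for $z\ge4~{\rm GeV}$. If $z\ge50~{\rm GeV}$, then $F=\Delta/z\ge\Delta/E_\nu$. If $7.5~{\rm GeV}\le z\le50~{\rm GeV}$, then $F>0.46\ge\Delta/E_\nu$. Equation~(\ref{eq:kapparange}) gives $E_N\ge88.8~{\rm GeV}$, so one of these cases applies whenever $\xi\ge0.085$. The bound on $F$ in Eq.~(\ref{eq:F}) then survives, and with it
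\begin{align}
|U_{\mu N}|^2\,{\cal B}(N\to N'\gamma)<\frac{4.0}{R\,G(b)}~,\quad m_{N'}\le0.95\,m_N~.
\label{eq:massive}
\end{align}
The inequality in Eq.~(\ref{eq:aniso}) holds for all $y=E_\gamma/z$, so anisotropy again costs at most $W/2\delta$.

A small $\xi$ requires a larger transition moment for the same lifetime, and one should check that $N$ still crosses the shielding. The expressions of Ref.~\cite{McKeen:2010rx}, with the width scaled by $\xi^3$, give a coherent cross section on nuclei of roughly
\begin{align}
\sigma\sim\frac{32\,\alpha Z^2\Lambda}{\tau\,m_N^3\,\xi^3}~,
\end{align}
where $\Lambda\lesssim20$ is a Coulomb logarithm. For $m_N=40~{\rm MeV}$, $\tau=3\times10^{-11}~{\rm s}$ and $\xi=0.09$, this is $6\times10^{-31}~{\rm cm}^2$ on iron. Even $400~{\rm m}$ of solid iron would remove less than 1\% of the flux.

We can now test the modified model directly. For any $a$ and $m_N\ge40~{\rm MeV}$, the factor $R$ is replaced by at least $2\delta/[r(1-r)]\ge0.30$. Since $G(3172~{\rm GeV})=1.6\times10^4$, the values $|U_{\mu N}|^2{\cal B}\ge10^{-3}$ needed in Ref.~\cite{Gninenko:2010pr} are excluded for
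\begin{align}
5.3\times10^{-11}~{\rm s}\left(\frac{m_N}{60~{\rm MeV}}\right)\le\tau\le10^{-9}~{\rm s}~,
\end{align}
for every anisotropy and every $m_{N'}\le0.95\,m_N$. Shorter lifetimes are not excluded by this argument.

\section{Sensitivity at the LHC}
\label{sec:lhc}

The shortest accessible lifetime is set by the ratio of baseline to energy. FASER, $480~{\rm m}$ from the ATLAS interaction point, receives TeV neutrinos and improves this ratio by more than a factor of ten. Its search for photons above $1.5~{\rm TeV}$ found one event in $57.7~{\rm fb}^{-1}$~\cite{FASER:2024bbl}, and Eq.~(\ref{eq:flux}) carries over with the proton energy changed. We lack the kaon component of the flux at these energies and the efficiency for a single photon, so what follows is an estimate and not a limit.

Suppose that $N_K=3\times10^9$ neutrinos from kaon decay cross the detector with $E\simeq2.4~{\rm TeV}$. This corresponds to about $40$ of the $1240$ charged current interactions inferred in Ref.~\cite{FASER:2024ref}. With a decay region of length $l\simeq4~{\rm m}$, an assumed efficiency $\epsilon=0.5$, and a fraction $F\simeq0.4$ of photons above threshold, the sensitivity is
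\begin{align}
|U_{\mu N}|^2{\cal B}\sim\frac{4}{R\,N_K\,\epsilon\,F}\,\frac{\ell}{l}\,e^{480\,{\rm m}/\ell}~.
\end{align}
For $m_N=60~{\rm MeV}$ this is about $2\times10^{-6}$ at $\tau=3\times10^{-11}~{\rm s}$ and $10^{-5}$ at $\tau=10^{-11}~{\rm s}$. A dedicated analysis with the full data set could therefore be competitive with ISTRA+ where NOMAD is not.

\section{Conclusions}
\label{sec:conclusions}

We have shown that the high energy tail of the SPS neutrino beam strongly constrains sterile neutrinos that mix with $\nu_\mu$ and decay radiatively, even when their lifetime is below a nanosecond. Two-body kinematics bounds their flux from below in terms of the kaon neutrino flux, which NOMAD's own event counts normalize. Given the kaon fraction and photon efficiency stated above, the absence of an excess of forward $e^+e^-$ pairs implies $|U_{\mu N}|^2{\cal B}<1.1\times10^{-10}$ for isotropic decay at $m_N=40$--$80~{\rm MeV}$ and $\tau=10^{-9}~{\rm s}$. This is about six orders of magnitude below the muon capture bound, Eq.~(\ref{eq:rmc}), and five below ISTRA+. The gain decreases toward shorter lifetimes and is lost near the lower edge of Eq.~(\ref{eq:range}). Unlike the muon capture bound, the limit is not relaxed by a massive neutrino in the final state, unless its mass is within 5\% of $m_N$.

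\end{document}
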